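\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\ud}{\mathrm d}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large\bf The threshold for complete Bose--Einstein condensation in the Luttinger--Sy model with contact interaction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the ground state of $N$ bosons with a contact interaction of strength $g_N$ on a line cut by Poisson impurities of intensity $\nu_N$, in the thermodynamic limit. For all $1/N\ll\nu_N\lesssim1$ and $g_N\ge0$ we prove that complete generalized Bose--Einstein condensation occurs almost surely if and only if $\sqrt{g_N}\,\ln(2+1/\nu_N)\to0$. For constant intensity this just means $g_N\to0$. The proof rests on a sharp condensation criterion for the Lieb--Liniger gas between hard walls, which reaches exponentially large systems. We also locate the transition from type I to type III and find the limit law of the condensate at the transition.
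\end{abstract}

\section{Introduction}

A Bose gas shows Bose--Einstein condensation (BEC) if one single-particle state carries a positive fraction of the particles. It shows generalized BEC if this is true of every band of states at the bottom of the spectrum, however narrow \cite{BLP}. The condensate is of type I, II or III according as finitely many, infinitely many or none of these states are macroscopically occupied.

This paper treats the Luttinger--Sy model \cite{LS} at zero temperature. Impenetrable Poisson impurities of intensity $\nu_N$ cut the line into intervals, and the bosons repel each other through a contact interaction of strength $g_N$. Seiringer, Yngvason and Zagrebnov \cite{SYZ} proved BEC in a high-density version of the model. Kerner, Pechmann and Spitzer \cite{KPS} proved almost sure complete generalized BEC in the thermodynamic limit if, for some $0<\eta\le1/3$,
\begin{equation}\label{old}
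(\ln N)^4N^{2\eta-1}\ll\nu_N\lesssim1,\qquad g_N\ll\nu_N^2N^{-\eta}(\ln N)^{-2}.
\end{equation}
They also showed that the type of the condensate changes with $g_N$. Later work concerns the absence of condensation into localized states \cite{KP} and higher dimensions \cite{BKPS}. To our knowledge, \eqref{old} has remained the best sufficient condition.

We replace \eqref{old} by the necessary and sufficient condition
\begin{equation}\label{theta}
\theta_N:=\sqrt{g_N}\,\ln(2+1/\nu_N)\longrightarrow0,
\end{equation}
valid for all $1/N\ll\nu_N\lesssim1$, see Theorem~\ref{main}. If $\theta_N\to\infty$, there is no generalized BEC at all. We also determine where the type changes, see Theorem~\ref{type}. In the borderline case $g_N\to0$, $\theta_N\to\theta\in(0,\infty)$, we show that condensation is incomplete. We do not determine the condensate fraction there, nor prove that it is positive for every such $\theta$.

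The main work concerns $n$ particles in a single interval of length $l$. Theorem~\ref{LL} shows that, at weak coupling, they condense completely exactly when $(gl/n)^{1/2}\ln(n+1)\to0$. This scale is predicted in the physics literature \cite{Hal}. The energy and gap estimates of \cite{LSY,SYZ,KPS} reach only particle numbers that are polynomial, rather than exponential, in $(n/gl)^{1/2}$. We use the Bethe ansatz \cite{Gau,DE} to bound the number of low-lying states. A weak measurement of the field costs little energy, so this count limits the information it can yield. An optimal measurement in the sense of rate--distortion theory \cite{Ber} turns that limit into a bound on the fluctuations of the field. Other borrowed tools are Holevo's bound \cite{Hol}, the overlap argument of Lieb and Mattis \cite{LM}, localization in Fock space \cite{Lew} and the uncertainty argument of Pitaevskii and Stringari \cite{PS}.

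\section{The model}

Fix $\rho>0$ and put $L_N=N/\rho$. Let $\{x_j\}$ be a Poisson process of intensity one. As in \cite{KPS}, the impurities are obtained from it by scaling: they sit at $x_j/\nu_N$ and cut $(-L_N/2,L_N/2)$ into intervals of lengths $l_j$. We always assume $1/N\ll\nu_N\lesssim1$. On an interval of length $l$, the Hamiltonian of $n$ bosons is
\[
H_n=-\sum_{i=1}^n\partial_i^2+g\sum_{i<k}\delta(x_i-x_k)
\]
with Dirichlet conditions. Its lowest eigenvalue is $E_n=E(n,l)$, with normalized ground state $\Psi_n\ge0$. A ground state of the full model is given by numbers $N_j$ with $\sum N_j=N$ that minimize $\sum_jE(N_j,l_j)$ for $g=g_N$. We call the minimum $E_{\rm LS}$. Our results hold for every choice of minimizer.

Let $\phi^{\GP}\ge0$ be the normalized minimizer of $\int(|\phi'|^2+\frac{gn}2|\phi|^4)$ on $H^1_0(0,l)$, and $e^{\GP}(n,l)$ the minimum. Let $z=z(n,l,g)$ be the expected fraction of particles occupying $\phi^{\GP}$ in the state $\Psi_n$. The Schwarz inequality and product trial states give $E_n\le ne^{\GP}$ and
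\begin{equation}\label{trial}
\frac{gn}{2l}\le e^{\GP}(n,l)\le\frac{\pi^2}{l^2}+\frac{3gn}{4l},\qquad
0\le D(n,l):=E(n,l)-\frac{\pi^2n}{l^2}\le\frac{3gn(n-1)}{4l}.
\end{equation}
On Fock space, with annihilation field $\psi(x)$, the operator $H=\bigoplus_n H_n$ has the quadratic form $H[\Phi]=\int(\|\psi'\Phi\|^2+\frac g2\|\psi^2\Phi\|^2)\,\ud x$.

\begin{lemma}\label{convex}
The sequence $(E_n)_{n\ge0}$ is convex.
\end{lemma}

\begin{proof}
Consider $2n$ bosons of two species $\pm$, each species with Hamiltonian $H$ and no interaction between them. Write $\psi_\pm=(\psi_1\pm i\psi_2)/\sqrt2$. Then
\[
\|\psi_+^2\Phi\|^2+\|\psi_-^2\Phi\|^2=\tfrac12\|(\psi_1^2-\psi_2^2)\Phi\|^2+2\|\psi_1\psi_2\Phi\|^2 .
\]
Regard $\Phi$ as a function of positions and of labels in $\{1,2\}$. By this identity, passing to $|\Phi|$ does not increase the energy. The states with an even number of labels $2$ are those symmetric under the exchange of $+$ and $-$. They form an invariant subspace, whose lowest eigenvalue $e$ satisfies $e\le E_{n-1}+E_{n+1}$ and has an eigenfunction $\Phi\ge0$. For $f>0$ the vector
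\[
(a_+^*(f)a_-^*(f))^n|0\rangle=2^{-n}(a_1^*(f)^2+a_2^*(f)^2)^n|0\rangle
\]
is strictly positive on all even configurations. So $\Phi$ has a nonzero component with $n$ particles of each species, and $e\ge2E_n$.
\end{proof}

The next theorem is proved in Appendix~\ref{misc}.

\begin{theorem}[An energy bound]\label{bethe}
Let $v=(gm/l)^{1/2}$ and assume $v\ge\max\{1/l,g\}$. Then $E_m\ge cmv^2$, the spectral gap of $H_m$ is at least $cv/l$, and
\[
\ln\tr e^{-\beta(H_m-E_m)}\le\frac{Cl}{\beta v}\qquad\text{for all }\beta>0 .
\]
\end{theorem}

Together with $E_n\ge\pi^2n/l^2$, it gives
\begin{equation}\label{lower}
E(n,l)\ge c\,(n/l^2+gn^2/l)\qquad\text{whenever }gl\le n .
\end{equation}

We now introduce
\[
K=(n/gl)^{1/2},\qquad \ell=(gnl)^{1/2},\qquad \Theta=K^{-1}\ln(n+1).
\]
For the rest of this section we rescale lengths so that the interval is $(0,\ell)$. Then $g=1/K$ and $n=K\ell$. In the next two lemmas we assume $\ell\ge2$ and $K\ge K_0$, a large absolute constant. Put $\Psi=\Psi_n$, $\mu=E_{n+1}-E_n$ and
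\[
G=H-E_n-\mu(\N-n),\qquad \widetilde G=G+(\N-n)^2/n .
\]
By Lemma~\ref{convex} and \eqref{trial}, we have $0\le\mu\le E_{2n}/n\le C$ and $G\ge H_m-E_m\ge0$ in the $m$-particle sector. Also $G\Psi=0$.

\begin{lemma}\label{partition}
For $\beta\ge1$ one has $\ln\tr e^{-\beta\widetilde G}\le C\ell/\beta+\ln K$.
\end{lemma}

\begin{proof}
By Theorem~\ref{bethe}, the sectors $m\ge n/2$ contribute at most $(1+\sqrt{\pi K\ell/\beta})e^{C\ell/\beta}$ to the trace. For $m<n/2$ we have $E_m\le Cn$, so $\widetilde G\ge H_m-E_m+n/4\ge cH_m+n/8$. Dropping the interaction, these sectors contribute at most
\[
e^{-\beta n/8}\prod_{k\ge1}\big(1-e^{-c\beta k^2/\ell^2}\big)^{-1}\le e^{C\ell/\sqrt\beta-\beta K\ell/8}\le1.\qedhere
\]
\end{proof}

\begin{lemma}\label{local}
Let $\eta:(0,\ell)\to[0,1]$ be Lipschitz with $|\eta'|\le\eta$. For every Fock vector $\Phi$ of finite energy,
\begin{equation}\label{loc}
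\int\eta\,\big(\|\psi'\Phi\|^2+\|\psi\Phi\|^2+K^{-1}\|\psi^2\Phi\|^2\big)\le CG[\Phi]+CK\|\Phi\|^2\int\eta .
\end{equation}
Moreover, $\|\psi(x)\Psi\|^2\le CK$ for all $x$, and $\langle\N_B^2\rangle\le CK^2$ for all intervals $B$ of length at most one.
\end{lemma}

\begin{proof}
Let $B$ be an interval of length $b$, let $h_B$ be the form $H$ with the integral restricted to $B$, and let $0<\eps\le1$. We first show
\begin{equation}\label{cell}
(1+\eps)h_B\ge\frac g{2b}\,\N_B\min\{\N_B-1,\eps/(gb)\}.
\end{equation}
For $x,y\in B$ one has $|f(y)|^2\le(1+\eps)(|f(x)|^2+\frac b\eps\int_B|f'|^2)$. Apply this to $f=\Phi(x,\cdot,\dots)$ and integrate over configurations with exactly $m\ge2$ particles in $B$. With all norms restricted to these configurations,
\[
m(m-1)\|\Phi\|^2\le(1+\eps)\int_B\Big(b\|\psi^2\Phi\|^2+\frac{b^2(m-1)}{\eps}\|\psi'\Phi\|^2\Big).
\]
Multiplying by $\frac g{2b}\min\{1,\eps/(gb(m-1))\}$ gives \eqref{cell}. In particular,
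\begin{equation}\label{cell2}
\N_B\le4b^2h_B+1+K/b .
\end{equation}

Put $\vartheta=1-\eta/2$. Let $V$ be the second quantization of the isometry $f\mapsto\vartheta f\oplus\sqrt{1-\vartheta^2}f$, so that $(\psi\otimes1)V=\vartheta V\psi$. Since $|\vartheta'|\le1-\vartheta$, convexity gives $\|(\vartheta\psi)'\Phi\|^2\le\vartheta\|\psi'\Phi\|^2+(1-\vartheta)\|\psi\Phi\|^2$. Using $G\ge0$, we get
\[
G[\Phi]\ge G[\Phi]-(G\otimes1)[V\Phi]\ge\frac12\int\eta\Big(\|\psi'\Phi\|^2+\frac g2\|\psi^2\Phi\|^2-(1+2\mu)\|\psi\Phi\|^2\Big).
\]
Divide $(0,\ell)$ into cells whose length $b$ is comparable to a small absolute constant. On each cell $\eta$ varies by a factor at most $e$. Thus \eqref{cell2} absorbs the negative term and yields \eqref{loc}.

Now take $\eta=e^{-\dist(\cdot,B)}$. For $\Phi=\Psi$, \eqref{loc} and Sobolev's inequality give the density bound. For $\Phi=F\Psi$ with $F=\sum_j\eta(x_j)$ we have $G[\Phi]=\langle|\nabla F|^2\rangle\le\langle F\rangle$. Hence $\langle F^3\rangle\le C\langle F\rangle+CK\langle F^2\rangle$, and H\"older's inequality gives $\langle F^3\rangle\le CK^3$. Since $\N_B\le F$, we are done.
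\end{proof}

We also need a lemma from information theory, proved in Appendix~\ref{misc}. Let $Q$ be a square-integrable random vector in $\mathbb R^d$ and $\mathcal C=[-R,R]^d$. For $\lambda>0$ choose a probability measure $\sigma$ on $\mathcal C$ minimizing $-\E\ln Z(Q)$, where $Z(q)=\int e^{-\lambda|q-y|^2}\sigma(\ud y)$. Put $p(y|q)=e^{-\lambda|q-y|^2}/Z(q)$. Given $Q$, let $Y,Y'$ be independent with law $p(y|Q)\sigma(\ud y)$, and set
\[
I_\lambda=\E\ln p(Y|Q),\qquad\Delta_\lambda=\E|Q-Y|^2,\qquad\chi(q)=\sqrt{p(\cdot|q)}\in L^2(\sigma).
\]

\begin{lemma}\label{RD}
(a) $\lambda\,\E|Y-Y'|^2\le4I_\lambda$.

\noindent(b) If $\lambda_s=2^{-s}\lambda_0$, then for every $S\ge0$,
\[
\Delta_{\lambda_S}\le\sum_{s<S}\frac{I_{\lambda_s}}{\lambda_s}+2\,\E\dist(Q,\mathcal C)^2+\frac{Cd}{\lambda_0}\ln(2+R^2\lambda_0).
\]
(c) Suppose that $Q$ is a family of commuting self-adjoint operators, with its distribution in a unit vector $\Psi$. For every operator $A\ge0$ and every $\beta>0$,
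\[
I_\lambda\le\beta A[\chi(Q)\Psi]+\ln\tr e^{-\beta A}.
\]
\end{lemma}

Write $\bar y(q)=\E[Y|Q=q]$ and $W_i(q)=\lambda^2\E[(Y_i-Y_i')^2|Q=q]$. Differentiation gives $\partial_i\chi=\lambda(y_i-\bar y_i)\chi$ and $\partial_i\bar y_i=W_i/\lambda$. So $\chi$ has bounded derivatives of all orders, and
\begin{equation}\label{der}
|\partial_i\chi|^2=\tfrac12W_i\le\lambda^2R^2,\qquad|\partial_i^2\chi|^2\le C\lambda^2R^2W_i .
\end{equation}

\begin{theorem}[Occupation of the Gross--Pitaevskii state]\label{LL}
Consider any sequence of parameters $(n,l,g)$ with $n\ge1$.

\noindent(i) If $\Theta\to0$, then $z\to1$.

\noindent(ii) If $K\ge K_0$, $\ell\to\infty$ and $\liminf\Theta\ge\theta>0$, then $\limsup z^2\le(1+c\theta)^{-1}$.
\end{theorem}

\begin{proof}
If $\Theta\to0$, then $K\to\infty$. For bounded $\ell$, part (i) is known. Indeed, in the original units \cite[Theorem~2.5]{KPS} gives $1-z\le C(\ell)n^{2/3}lg$ once $n^{1/3}lg$ is below an absolute constant, with $C(\cdot)$ locally bounded, and $n^{2/3}lg=\ell^{5/3}K^{-1/3}$. Passing to subsequences, we may therefore assume $\ell\to\infty$ in both parts.

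A trial function that is constant outside unit boundary layers gives $e^{\GP}\le\frac12+O(1/\ell)$. Hence $\ell\int(\phi^{\GP})^4\le1+o(1)$, which implies $\|\phi^{\GP}-u_0\|\to0$ for $u_0=\ell^{-1/2}$. So we may replace $z$ by the fraction $z_0$ of particles in $u_0$.

\medskip\noindent\emph{Proof of (i), Step 1: the observables.}
Fix $0<\eps\le1/3$. Divide $(0,\ell)$ into $d$ cells $B_i$ of a common length $b\in[\eps/2,\eps]$. Choose $0\le e\in C_c^\infty(0,1)$ with $\|e\|=1$ and $\|e-1\|\le\eps$, and let $e_i$ be its normalized copy on $B_i$. Set $a_i=\int e_i\psi$ and $Q_i=a_i+a_i^*$. The projection onto the span of the $e_i$ is within $\eps$ of the projection onto step functions. So Poincar\'e's inequality and $E_n\le Cn$ give
\begin{equation}\label{span}
\sum_i\|a_i\Psi\|^2\ge(1-C\eps)n .
\end{equation}
We apply Lemma~\ref{RD} to the commuting family $Q$, with $R^2=K/\eps^2$ and $\lambda\le\eps$. Lemma~\ref{local} gives $\E Q_i^4\le C\langle(\N_{B_i}+1)^2\rangle\le CK^2$, so
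\begin{equation}\label{tail}
\E\dist(Q,\mathcal C)^2\le CdK^2/R^2\le C\eps n .
\end{equation}

\noindent\emph{Step 2: the energy of the measurement.}
Let $X=X(Q)$ be one of the vector-valued functions $\chi$, $\chi\otimes\chi$ and $\bar y/(R\sqrt d)$. By \eqref{der} and $\bar y=\langle\chi,y\chi\rangle$, each satisfies $|\partial_iX|^2\le CW_i$ and $|\partial_i^2X|^2\le CKW_i$. For $x\in B_i$ the commutation relations read
\begin{equation}\label{ccr}
\psi X=X\psi+e_i\,\partial_iX,\qquad\psi^2X=X\psi^2+2e_i(\partial_iX)\psi+e_i^2\,\partial_i^2X .
\end{equation}
They show that $X\Psi$ and $|X|^2\Psi$ have finite energy. Subtracting the equation $G\Psi=0$, tested against $|X|^2\Psi$, gives
\begin{align*}
G[X\Psi]=\sum_i\int_{B_i}\Big\{&(e_i'^2-\mu e_i^2)\|(\partial_iX)\Psi\|^2-\frac{e_i^2}K\operatorname{Re}\langle|\partial_iX|^2\Psi,\psi^2\Psi\rangle\\
&+\frac1{2K}\big\|2e_i(\partial_iX)\psi\Psi+e_i^2(\partial_i^2X)\Psi\big\|^2\Big\}\,\ud x .
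\end{align*}
Define the finite quantities
\[
U_k=\sum_i\int_{B_i}\|W_i^{1/2}\psi(x)^k\Psi\|^2\,\ud x,\qquad U=U_0+U_1/K+U_2/K^2 .
\]
The Schwarz inequality yields $G[X\Psi]\le C_\eps U$. Next,
\[
(\N-n)X\Psi=\sum_i\big(a_i^*\partial_iX-(\partial_iX)a_i\big)\Psi .
\]
Using $\|a_i^*\Phi\|^2=\|a_i\Phi\|^2+\|\Phi\|^2$ and $[a_i,\partial_iX]=\partial_i^2X$, its squared norm is at most $C_\eps d(U_1+KU_0)$. Since $d/n=1/(Kb)$, we obtain
\begin{equation}\label{GU}
\widetilde G[X\Psi]\le C_\eps U .
\end{equation}

To bound $U$, take $X=\chi\otimes\chi$, with components $X_{yy'}$. Put $\omega_{yy'}=(y_i-y_i')^2/(4R^2)\le1$ on $B_i$. There $W_i=4\lambda^2R^2\iint\omega_{yy'}X_{yy'}^2\,\ud\sigma\,\ud\sigma$. Moving $X$ through $\psi$ by \eqref{ccr} gives
\[
U_1+\frac{U_2}K\le C_\eps\lambda^2R^2\Big\{U+\iint\ud\sigma\,\ud\sigma\int\omega_{yy'}\Big(\|\psi X_{yy'}\Psi\|^2+\frac1K\|\psi^2X_{yy'}\Psi\|^2\Big)\ud x\Big\}.
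\]
The function $\eta=\max_i\omega_{yy'}(B_i)e^{-\dist(\cdot,B_i)}$ dominates $\omega_{yy'}$, satisfies $|\eta'|\le\eta\le1$, and has integral at most $|y-y'|^2/R^2$. By \eqref{loc}, the triple integral is at most $CG[X\Psi]+CK\,\E|Y-Y'|^2/R^2$. Now $U_0=b\lambda^2\E|Y-Y'|^2$, so with \eqref{GU} we find
\[
U\le C_\eps U_0+C_\eps\lambda^2U .
\]
For $\lambda$ at most some $\lambda_0=\lambda_0(\eps)$, the last term can be absorbed. Lemma~\ref{RD}(a) then gives, for all three choices of $X$,
\begin{equation}\label{cost}
\widetilde G[X\Psi]\le C_\eps\lambda I_\lambda .
\end{equation}

\noindent\emph{Step 3: summation over scales.}
Apply Lemma~\ref{RD}(c) with $A=\widetilde G$ and $\beta=(2C_\eps\lambda)^{-1}$, decreasing $\lambda_0$ so that $\beta\ge1$. By \eqref{cost} and Lemma~\ref{partition},
\[
I_\lambda\le C_\eps\lambda\ell+2\ln K\qquad(\lambda\le\lambda_0).
\]
Choose $S$ with $\sqrt K/n\le\lambda_S<2\sqrt K/n$. Then $S\le C\ln n$, and Lemma~\ref{RD}(b) and \eqref{tail} give
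\[
\Delta_{\lambda_S}\le n\big(C\eps+C_\eps\Theta+C_\eps K^{-1/2}\ln K\big)=n(C\eps+o(1)).
\]
Let $\Pi$ project onto the $(n-1)$-particle states orthogonal to $\Psi_{n-1}$. Theorem~\ref{bethe} gives $\Pi\le C\ell G$. Also $\Pi a_i\Psi=\Pi Q_i\Psi$ and $\E|Q-\bar y(Q)|^2\le\Delta_\lambda$. At $\lambda=\lambda_S$ we conclude that
\begin{equation}\label{Pi}
\sum_i\|\Pi a_i\Psi\|^2\le2\Delta_\lambda+C\ell\,G[\bar y(Q)\Psi]\le n(C\eps+o(1)),
\end{equation}
because \eqref{cost} gives $\ell\,G[\bar y(Q)\Psi]\le C_\eps\ell R^2d\,\lambda I_\lambda\le C_\eps nK^{-1/2}\ln K$.

\medskip\noindent\emph{Step 4: the condensate is flat.}
Put $\phi_i=n^{-1/2}\langle\Psi_{n-1},a_i\Psi\rangle\ge0$. Then $n\phi_i^2\le\langle\N_{B_i}\rangle$, so \eqref{span} and \eqref{Pi} imply
\[
\sum_i\big|\phi_i^2-\langle\N_{B_i}\rangle/n\big|=1-\sum_i\phi_i^2\le C\eps+o(1).
\]
Let $w_i=\N_{B_i}d/n$, so that $\sum w_i=d$. Sum \eqref{cell} over the cells and use $E_n\le(\frac12+o(1))n$ and $\eps/b^2\ge3$. This gives $d^{-1}\sum\langle w_i\min\{w_i,3\}\rangle\le1+\eps+o(1)$. Since
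\[
w\min\{w,3\}\ge2w-1+\min\{|w-1|,|w-1|^2\}\qquad(w\ge0),
\]
we get $d^{-1}\sum\langle|w_i-1|\rangle\le C\sqrt\eps+o(1)$. Therefore
\[
\sum_i(\phi_i-d^{-1/2})^2\le\sum_i|\phi_i^2-1/d|\le C\sqrt\eps+o(1).
\]
The fraction of particles in $u=d^{-1/2}\sum e_i$ is at least $(d^{-1/2}\sum\phi_i)^2$, and $\|u-u_0\|\le\eps$. Hence $\liminf z_0\ge1-C\eps^{1/4}$, and (i) follows.

\medskip\noindent\emph{Proof of (ii), Step 1: density fluctuations.}
Now let $Q\in[0,\ell]^n$ be the vector of ordered particle positions, and take $R=\ell$. The ground state representation, \eqref{der} and Lemma~\ref{RD}(a) give
\[
(H_n-E_n)[\chi(Q)\Psi]=\sum_i\E|\partial_i\chi|^2\le2\lambda I_\lambda .
\]
Lemma~\ref{RD}(c) with $\beta=1/(4\lambda)$ and Theorem~\ref{bethe} yield $I_\lambda\le C\lambda\ell$ for all $\lambda>0$. Lemma~\ref{RD}(b) with $\lambda_0=n$ and $\lambda_S\sim n^{-4}$ then gives $\Delta_{\lambda_S}\le C\ell\ln n$. At $\lambda=\lambda_S$ we have $p(y|Q)\ge1/2$ for large $n$, so $\Delta_{\lambda_S}\ge\frac12\E|Q-\E Q|^2$. For an independent copy $Q'$ of $Q$, this shows $\E|Q-Q'|^2\le C\ell\ln n$.

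For $f\in H^1(0,\ell)$ one has $|f(s)-f(t)|\le|s-t|\,\mathcal Mf'(t)$, where $\mathcal M$ is the uncentered Hardy--Littlewood maximal operator. Let $\E'$ average over $Q'$. The Schwarz inequality, the maximal inequality and the density bound of Lemma~\ref{local} give
\[
\Big|\sum_jf(Q_j)-\E'\sum_jf(Q_j')\Big|^2\le CK\|f'\|^2\,\E'|Q-Q'|^2 .
\]
Put $f_k=\sqrt2\cos(\pi kx/\ell)$, $A_k=\sum_jf_k(x_j)-\langle\sum_jf_k(x_j)\rangle$ and $V_k=\langle A_k^2\rangle$. The supremum of the left side over $\|f'\|\le1$ equals $\ell\pi^{-2}\sum_kA_k^2/k^2$. Taking expectations,
\begin{equation}\label{V}
\sum_{k\ge1}V_k/k^2\le CK\ln n .
\end{equation}

\noindent\emph{Step 2: the uncertainty principle.}
Let $\hat a_k$ annihilate $u_k=f_ku_0$, let $\hat a_0$ annihilate $u_0$, and put $n_k=\|\hat a_k\Psi\|^2$. For $J_k=\hat a_k^*\hat a_0-\hat a_0^*\hat a_k$ we have $\|J_k\Psi\|^2\le4n(n_k+1)$. Since $f_ku_k=u_0+u_{2k}/\sqrt2$,
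\[
\langle[A_k,J_k]\rangle=2n_0-2n_k+\sqrt2\operatorname{Re}\langle\hat a_{2k}^*\hat a_0\rangle .
\]
Call $k$ good if $n_k,n_{2k}\le n_0/8$. For good $k$ the right side is at least $n_0$, and hence $n_k+1\ge n_0^2/(16nV_k)$. At most $16/z_0$ values of $k$ are not good. If $z_0\ge n^{-1/4}$ and $n$ is large, the sum of $1/k$ over good $k\le\sqrt n$ is therefore at least $\frac15\ln n$. Sum over these $k$ and use the Schwarz inequality with \eqref{V}:
\[
1-z_0+n^{-1/2}\ge c\,z_0^2\,\frac{(\ln n)^2}{K\ln n}.
\]
Since $1-z_0\le1-z_0^2$, this proves (ii).
\end{proof}

\section{Main results}

Let $n_j=N_jz(N_j,l_j,g_N)$ be the number of particles in the Gross--Pitaevskii state of the $j$th interval, and put
\[
f_N(\eps)=\frac1N\sum_{j:\ e^{\GP}(N_j,l_j)\le\eps}n_j .
\]
Following \cite{KPS}, generalized BEC means that $\rho_0:=\lim_{\eps\searrow0}\limsup_Nf_N(\eps)>0$. It is complete if $\lim_{\eps\searrow0}\liminf_Nf_N(\eps)=1$. In the proofs we write $\nu,g,L$ for $\nu_N,g_N,L_N$.

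\begin{theorem}[Generalized BEC]\label{main}
Let $1/N\ll\nu_N\lesssim1$ and $g_N\ge0$, and let $\theta_N$ be as in \eqref{theta}. Almost surely, the following hold.

\noindent 1) If $\theta_N\to0$, complete generalized BEC occurs.

\noindent 2) If $\theta_N\not\to0$, complete generalized BEC does not occur.

\noindent 3) If $\theta_N\to\infty$ or $\liminf g_N>0$, then $\rho_0=0$.
\end{theorem}

\begin{proof}
We work on the almost sure event of Lemma~\ref{poisson}(a) and put $\rho_j=N_j/l_j$. Fix $T\in\mathbb N$. Placing at most $\lceil\rho e^Tl_j\rceil$ particles in each interval with $l_j\ge T/\nu$ accommodates all $N$ particles. So \eqref{trial} gives, for large $N$,
\begin{equation}\label{ELS}
E_{\rm LS}\le N\big(\pi^2\nu^2/T^2+g\rho e^T\big).
\end{equation}

1) Here $g\to0$, so $E_{\rm LS}=o(N)$. Fix $M$ and call $j$ regular if $\rho_j\ge(1+\nu l_j)/M$. By Lemma~\ref{poisson}(a), the other intervals hold at most $4L/M$ particles. For regular $j$ we have $\rho_j\ge1/M$ and $N_j\le M\rho_j^2/\nu$. The parameter $\Theta$ of such an interval satisfies
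\[
\Theta\le\sqrt{g/\rho_j}\,\ln(1+M\rho_j^2/\nu)\le C_M\theta_N .
\]
By Theorem~\ref{LL}(i), $n_j/N_j\to1$ uniformly over regular $j$. For these $j$ and large $N$, \eqref{trial} and \eqref{lower} give $N_je^{\GP}(N_j,l_j)\le CE(N_j,l_j)$. So regular intervals with $e^{\GP}>\eps$ hold at most $CE_{\rm LS}/\eps=o(N)$ particles. Letting $M\to\infty$ shows $f_N(\eps)\to1$ for every $\eps>0$.

2) and 3) By \eqref{trial}, $e^{\GP}(N_j,l_j)\le\eps$ forces $N_j\le2\eps l_j/g$. Thus
\begin{equation}\label{fN}
f_N(\eps)\le2\eps/(\rho g).
\end{equation}
This settles 2) if $g\not\to0$, and 3) if $\liminf g>0$.

Now fix $M\ge1$ and consider a subsequence with $g\le(MK_0^2)^{-1}$, $\nu\to0$ and $\theta_N\ge\theta>0$. Along it $\nu^2\ll g$, so $E_{\rm LS}\le CNg$ by \eqref{ELS}. All but $C_1N/M$ particles then lie in intervals with
\[
1/M\le\rho_j\le M,\qquad N_j\ge1/(M\nu),
\]
where $C_1$ does not depend on $M$ or $\theta$. The three inequalities follow from $\sum l_j=L$, from \eqref{lower}, and from the bound $2\nu L$ on the number of intervals, respectively. In these intervals $K\ge K_0$, $\ell^2\ge g/(M^3\nu^2)\to\infty$ and $\Theta\ge(1-o(1))\theta/\sqrt M$. For $M\ge2C_1$, Theorem~\ref{LL}(ii) yields
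\begin{equation}\label{upper}
\limsup\frac1N\sum_jn_j\le\frac{C_1}M+\Big(1-\frac{C_1}M\Big)\Big(1+\frac{c\theta}{\sqrt M}\Big)^{-1/2}<1 .
\end{equation}
If $g\to0$ and $\theta_N\not\to0$, such a subsequence exists, which proves 2). If $\theta_N\to\infty$, use \eqref{fN} for those $N$ with $g>(MK_0^2)^{-1}$, and \eqref{upper} with arbitrarily large $\theta$ for the others. This gives $\rho_0\le C_1/M$ for every large $M$, which proves 3).
\end{proof}

To describe the type of the condensate, let the index $(k)$ refer to the $k$th longest interval and put
\[
b_N=\ln(\nu_NL_N),\qquad\Gamma_N=\frac{3}{4\pi^2}\,\frac{g_NNb_N^2}{\nu_N}.
\]
Let $\xi_1>\xi_2>\dots$ be the points of a Poisson process on $\mathbb R$ with intensity $e^{-t}\ud t$.

\begin{theorem}[Transition of condensation]\label{type}
Let $1/N\ll\nu_N\lesssim1$ and $\theta_N\to0$.

\noindent 1) If $\Gamma_N\to0$, then $n_{(1)}/N\to1$ in probability.

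\noindent 2) If $\Gamma_N\to\Gamma\in(0,\infty)$, then $(n_{(k)}/N)_{k\ge1}$ converges in law, in $\ell^1$, to $((\xi_k-\tau)_+/\Gamma)_{k\ge1}$, where $\tau$ is determined by $\sum_k(\xi_k-\tau)_+=\Gamma$. The number of nonzero terms is one plus a Poisson variable of mean $\Gamma$. In particular, the limit is of type I.

\noindent 3) If $\Gamma_N\to\infty$, then $\max_jn_j/N\to0$ in probability. If $\Gamma_N\gg\ln b_N$, this holds almost surely, and BEC is almost surely of type III.

\noindent 4) If $\nu_N$ is constant and $\Gamma_N\lesssim\ln b_N$, then $\limsup_Nn_{(1)}/N>0$ almost surely.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} we may replace $n_j$ by $N_j$. Put $t_k=\nu l_{(k)}$. Writing $H_n-\pi^2n/l^2$ as a sum over pairs shows that $D(n,l)$ is at least $n/2$ times the value of $D(2,l)$ at coupling $(n-1)g$. That two-body energy is increasing and concave in the coupling, with slope $3/(2l)$ at zero. Hence
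\begin{equation}\label{D}
D(n,l)\ge\Big(\frac34-o(1)\Big)\frac{gn(n-1)}l\ \text{ as }gnl\to0,\qquad D(n,l)\ge\frac{cgn(n-1)}l\ \text{ if }gl\le n .
\end{equation}
For the second bound we used the two-body estimate when $gnl$ is bounded, and \eqref{lower} when it is large.

1) and 2) Let $\Gamma_N\to\Gamma\in[0,\infty)$. By Lemma~\ref{poisson}(b) and Skorokhod's representation, we may assume $t_k-b_N\to\xi_k$ for every $k$. Then $gNl_{(1)}\to0$. Put $p_k=N_{(k)}/N$. By \eqref{D} and $t^{-2}\ge b_N^{-2}-2b_N^{-3}(t-b_N)$,
\[
\frac{b_N^3}{2\pi^2\nu^2}\Big(\frac{E_{\rm LS}}N-\frac{\pi^2\nu^2}{b_N^2}\Big)\ge\sum_k\Big(-(t_k-b_N)p_k+\frac\Gamma2p_k^2\Big)-o(1).
\]
The functional $\sum_k(-\xi_kp_k+\frac\Gamma2p_k^2)$ has a unique minimizer among probability vectors. It is $(1,0,\dots)$ for $\Gamma=0$ and $((\xi_k-\tau)_+/\Gamma)_k$ otherwise. This minimizer has finite support. Using it as a trial allocation in \eqref{trial} shows that the left side above is at most the minimum plus $o(1)$. Since $t_k$ is decreasing and $\xi_k\to-\infty$, the vectors $(p_k)$ are precompact in $\ell^1$, and every limit point is the minimizer. Its $k$th entry is positive exactly when $\sum_{i<k}i(\xi_i-\xi_{i+1})<\Gamma$. The summands are independent standard exponentials, which gives the Poisson law.

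3) Moving one particle from an occupied interval $j$ to another interval $i$ cannot lower the energy. By Lemma~\ref{convex} and \eqref{trial},
\[
D(n,l)-D(n-1,l)\ge\frac{D(n,l)}n,\qquad D(n+1,l)-D(n,l)\le\frac{D(2n+1,l)}{n+1}\le\frac{3gn}l .
\]
Thus, whenever $N_j\ge1$,
\begin{equation}\label{exchange}
\frac{\pi^2}{l_j^2}+\frac{D(N_j,l_j)}{N_j}\le\frac{\pi^2}{l_i^2}+\frac{3gN_i}{l_i},
\end{equation}
which by \eqref{trial} also holds for $i=j$. Let $N_j$ be maximal. If $N_j<gl_j$, then $N_j/N\le g/\rho\to0$. Otherwise fix $k$, and choose $i$ among the $k$ longest intervals with $N_i\le N/k$. Since $t_1/b_N$ and $t_k/b_N$ tend to one, \eqref{D} and \eqref{exchange} give
\[
\frac{N_j-1}N\le C\Big(\frac{t_1-t_k}{\Gamma_N}+\frac1k\Big).
\]
By Lemma~\ref{poisson}, $t_1-t_k$ is bounded in probability and is almost surely $O(\ln b_N)$. Let $N\to\infty$ and then $k\to\infty$.

4) If $N_{(1)}<N$, apply \eqref{exchange} with $i=(1)$ and another occupied interval $j$. This gives $\Gamma_NN_{(1)}/N\ge c(t_1-t_2)$. The claim follows from Lemma~\ref{poisson}(c).
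\end{proof}

\appendix

\section{Notation}

We write $a_N\ll b_N$ if $a_N/b_N\to0$, $a_N\lesssim b_N$ if this ratio is bounded, and $a_N\sim b_N$ if $a_N\lesssim b_N\lesssim a_N$. The letters $c,C$ denote positive constants that may change from line to line. They are absolute, except that in Section~3 they may depend on $\rho$ and $\sup_N\nu_N$. Further dependence is shown by a subscript.

The operators $\N$ and $\N_B$ count all particles and those in $B$, and $\langle\cdot\rangle$ is the expectation in $\Psi$. For a vector-valued function $X$, the quadratic form $A[X\Psi]$ is summed or integrated over the components of $X$.

\section{On the connection to the results of \cite{KPS}}

Condition \eqref{old} implies $\theta_N\to0$, so Theorem~\ref{main} contains \cite[Theorem~3.1]{KPS}. For constant intensity, it replaces $g_N\ll N^{-\eta}(\ln N)^{-2}$ by the optimal condition $g_N\to0$. For $\nu_N=N^{-\alpha}$ with $0<\alpha<1$, it replaces $g_N\ll N^{-2\alpha-\eta}(\ln N)^{-2}$ by the optimal condition $g_N\ll(\ln N)^{-2}$.

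Under \eqref{old}, \cite[Theorem~3.3]{KPS} gives type I or II for $\Gamma_N\to0$ and type III for $\Gamma_N\gg\ln N$. Theorem~\ref{type} places the transition in probability at $\Gamma_N\sim1$. For constant intensity and $g_N\to0$, it places the onset of almost sure type-III condensation at $\Gamma_N\sim\ln\ln N$.

\section{Miscellaneous results}\label{misc}

\begin{proof}[Proof of Theorem~\ref{bethe}]
Put $\alpha(k)=\arctan(2k/g)$. The eigenvalues of $H_m$, with multiplicity, are the numbers $E(r)=\sum_jk_j^2$. They are indexed by integers $0\le r_1\le\dots\le r_m$, and $0<k_1<\dots<k_m$ is the unique solution of
\begin{equation}\label{BA}
lk_j+\sum_{i\ne j}\big[\alpha(k_j-k_i)+\alpha(k_j+k_i)\big]=\pi(j+r_j).
\end{equation}
For Robin walls with parameter $\gamma>0$, this is \cite[Theorem~2.1 and Corollary~2.2]{DE}, with the extra term $2\arctan(k_j/\gamma)$ on the left. As $\gamma\to\infty$, the forms increase to the Dirichlet form, so the eigenvalues converge. The roots converge too, and $lk_j\ge\pi(r_j-m)$ uniformly in $\gamma$. This gives the statement for Dirichlet walls.

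Let $p_j$ be the roots for $r=0$, and put $p_{-j}=-p_j$. In Steps 1 to 3, indices run over $\pm1,\dots,\pm m$. With $\tilde\alpha(k)=\arctan(g/2k)$, equation \eqref{BA} becomes
\begin{equation}\label{BA2}
lp_j-\pi\operatorname{sgn}j=\sum_{i\ne\pm j}\tilde\alpha(p_j-p_i).
\end{equation}

\noindent\emph{Step 1: the largest root.}
For $x>p_m$ let $s=\sum_j(x-p_j)^{-1}$. Multiply \eqref{BA2} by $(x-p_j)^{-1}$, sum, and symmetrize the right side. Since $k\tilde\alpha(k)\le g/2$, we get $(lx-\pi)s-2ml\le gs^2/4$. Choosing $x$ with $s^2=8ml/g$ shows $p_m\le\pi/l+\sqrt2\,v\le5v$.

\medskip\noindent\emph{Step 2: the spacing.}
Let $\delta=p'-p$ be the smallest distance between two roots. The function $lk-\alpha(2k)+\sum_i\alpha(k-p_i)$ equals $\pi j$ at $k=p_j$. Hence
\[
\pi\le l\delta+\sum_i\int_{p-p_i}^{p'-p_i}\alpha'\le l\delta+2\alpha(2p_m),
\]
because the intervals of integration do not overlap and lie in $[-2p_m,2p_m]$. So $l\delta\ge2\arctan(g/20v)\ge cg/v$, that is, $\delta\ge cv/m$. In particular $p_j\ge cvj/m$ for $j>0$, and $E(0)\ge cmv^2$.

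\medskip\noindent\emph{Step 3: a derivative bound.}
We have $|\tilde\alpha(k)-k\alpha'(k)|\le C\min\{1,(g/|k|)^3\}$. By \eqref{BA2} and the first two steps, for $j>0$,
\begin{equation}\label{drift}
\sum_{i\ne\pm j}(p_j-p_i)\alpha'(p_j-p_i)\le lp_j+Cg/\delta\le Clv .
\end{equation}

\noindent\emph{Step 4: excited states.}
Let $k$ solve \eqref{BA} for arbitrary $r$, and put $d_j=k_j-p_j$ for $j>0$. We claim that all $d_j\ge0$. For $x,y>0$, the function $\alpha(x-y)+\alpha(x+y)$ decreases in $y$ and increases under a common positive shift of $x$ and $y$. If $d_j<0$ were minimal, the left side of the $j$th equation \eqref{BA} would therefore be smaller for $k$ than for $p$. This contradicts $r_j\ge0$.

By Step 2 there is $\tau=cv$ with $p_j\ge2\tau$ for $j\ge m/2$. Put $t_j=(p_j-\tau)_+$ for $j>0$ and $t_{-j}=-t_j$. Subtract the equations for $p$ from those for $k$, multiply by $t_j$, and sum over $j>0$. Each pair $0<i<j$ contributes
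\[
\sum_\pm(t_j\pm t_i)\big[\alpha(k_j\pm k_i)-\alpha(p_j\pm p_i)\big].
\]
The coefficients are nonnegative, the arguments are positive, and $\alpha$ is concave on $(0,\infty)$. Therefore
\[
\pi\sum_{j>0}t_jr_j\le\sum_{j>0}w_jd_j,\qquad w_j=lt_j+\sum_{i\ne\pm j}(t_j-t_i)\alpha'(p_j-p_i),
\]
where $i$ takes both signs. If $p_j\le\tau$, then $w_j\le0$, since $\alpha'(p_j-p_i)\ge\alpha'(p_j+p_i)$ for $i>0$. If $p_j>\tau$, then $t_j-t_i\le p_j-p_i$ for all $i$, and \eqref{drift} gives $w_j\le Clv\le Clp_j$. Consequently
\[
E(r)-E(0)\ge2\sum_{j>0}p_jd_j\ge\frac{cv}l\sum_{j\ge m/2}r_j\ge\frac{cv}{2l}\sum_{j>0}r_j .
\]
This gives $E_m=E(0)$ and the gap. Summing over partitions $r$,
\[
\ln\tr e^{-\beta(H_m-E_m)}\le-\sum_{s\ge1}\ln\big(1-e^{-c\beta vs/l}\big)\le\frac{Cl}{\beta v}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{RD}]
A minimizer $\sigma$ exists by weak compactness and dominated convergence. The minimum is $F(\lambda)=I_\lambda+\lambda\Delta_\lambda$. Perturbing $\sigma$ towards a point mass and using Fatou's lemma gives $\E p(y|Q)\le1$ for all $y$. The $\sigma$-average of the left side is one, so equality holds $\sigma$-almost everywhere. Thus $Y$ has law $\sigma$, and $I_\lambda\ge0$ is the mutual information of $Q$ and $Y$.

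(a) Use as a competitor the image of $\sigma\otimes\sigma$ under the midpoint map. Jensen's inequality gives
\[
F(\lambda)\le2I_\lambda+\lambda\E\big|Q-\tfrac12(Y+Y')\big|^2=2I_\lambda+\lambda\Delta_\lambda-\tfrac\lambda4\E|Y-Y'|^2,
\]
which is the claim.

(b) Using $\sigma$ as a competitor at $\lambda/2$ gives $F(\lambda/2)\le I_\lambda+\frac\lambda2\Delta_\lambda$. In other words,
\[
\frac{F(\lambda/2)}{\lambda/2}\le\frac{F(\lambda)}\lambda+\frac{I_\lambda}\lambda .
\]
The uniform measure on a grid of spacing about $\lambda_0^{-1/2}$ in $\mathcal C$ gives
\[
F(\lambda_0)\le2\lambda_0\E\dist(Q,\mathcal C)^2+Cd\ln(2+R^2\lambda_0).
\]
Iterate, and use $\Delta_\lambda\le F(\lambda)/\lambda$.

(c) This is a form of Holevo's bound. For $\sigma$-almost every $y$, $\Phi_y=\sqrt{p(y|Q)}\,\Psi$ is a unit vector. The law $P_y$ of $Q$ in this vector is the conditional law given $Y=y$. Let $P$ be the law of $Q$ in the Gibbs state $e^{-\beta A}/\tr e^{-\beta A}$. Relative entropy decreases under measurement, so that of $P_y$ with respect to $P$ is at most $\beta A[\Phi_y]+\ln\tr e^{-\beta A}$. The $\sigma$-average of these relative entropies is at least the mutual information.
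\end{proof}

\begin{lemma}\label{poisson}
Put $t_k=\nu_Nl_{(k)}$.

\noindent(a) Almost surely, for each $T\in\mathbb N$ and all large $N$, there are at most $2\nu_NL_N$ intervals, $\sum_j\nu_Nl_j^2\le3L_N$, and $\sum_{l_j\ge T/\nu_N}l_j\ge e^{-T}L_N$.

\noindent(b) The sequence $(t_k-b_N)_k$ converges in finite-dimensional distributions to $(\xi_k)_k$. The variables $k(\xi_k-\xi_{k+1})$ are independent standard exponentials.

\noindent(c) Almost surely, $|t_k-b_N|\le2\ln b_N$ for each $k$ and all large $N$. If $\nu_N$ is constant, then almost surely $t_1-t_2\ge\frac14\ln b_N$ for infinitely many $N$.
\end{lemma}

\begin{proof}
The $t_k$ are the ordered lengths of the pieces into which the unit Poisson process cuts $(-m/2,m/2)$, where $m=\nu_NL_N\to\infty$. Apart from at most three pieces, these are $(1+o(1))m$ consecutive terms of a sequence of independent standard exponentials. The exceptional pieces are bounded in probability and almost surely $O(\ln m)$. Thus (a) follows from the law of large numbers, and (b) from R\'enyi's representation of exponential order statistics.

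For (c), counting long pieces gives $\mathbb P(t_k>\ln m+u)\le Ce^{-ku}$ for $k=1,2$, and $\mathbb P(t_k<\ln m-\ln\ln m)\le C_km^{-c}$ for every $k$. Apply the Borel--Cantelli lemma along $m=2^s$. Since $t_k$ increases with $m$, the first claim follows.

For constant $\nu_N$ take $N=2^s$. Almost surely $t_2\le\ln m+\frac34\ln\ln m$ for large $s$. The events that $(m/4,m/2)$ contains an empty interval of length $\ln m+\ln\ln m$ are independent and have probability at least $c/s$ for large $s$. So infinitely many of them occur.
\end{proof}

{\small
\begin{thebibliography}{BKPS26}
\bibitem[Ber71]{Ber} T.~Berger, \emph{Rate Distortion Theory}, Prentice-Hall, 1971.
\bibitem[BKPS26]{BKPS} C.~Boccato, J.~Kerner, M.~Pechmann and W.~Spitzer, \emph{Existence and absence of Bose--Einstein condensation in the interacting random Kac--Luttinger model}, arXiv:2606.30277.
\bibitem[BLP86]{BLP} M.~van den Berg, J.~T.~Lewis and J.~V.~Pul\'e, \emph{A general theory of Bose--Einstein condensation}, Helv. Phys. Acta 59 (1986).
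\bibitem[DE17]{DE} J.~F.~van Diejen and E.~Emsiz, \emph{Orthogonality of Bethe Ansatz eigenfunctions for the Laplacian on a hyperoctahedral Weyl alcove}, Commun. Math. Phys. 350 (2017); arXiv:1602.02152.
\bibitem[Gau71]{Gau} M.~Gaudin, \emph{Boundary energy of a Bose gas in one dimension}, Phys. Rev. A 4 (1971).
\bibitem[Hal81]{Hal} F.~D.~M.~Haldane, \emph{Effective harmonic-fluid approach to low-energy properties of one-dimensional quantum fluids}, Phys. Rev. Lett. 47 (1981).
\bibitem[Hol73]{Hol} A.~S.~Holevo, \emph{Bounds for the quantity of information transmitted by a quantum communication channel}, Probl. Inf. Transm. 9 (1973).
\bibitem[KP21]{KP} J.~Kerner and M.~Pechmann, \emph{On the effect of repulsive pair interactions on Bose--Einstein condensation in the Luttinger--Sy model}, Proc. Amer. Math. Soc. 149 (2021); arXiv:2007.06448.
\bibitem[KPS19]{KPS} J.~Kerner, M.~Pechmann and W.~Spitzer, \emph{Bose--Einstein condensation in the Luttinger--Sy model with contact interaction}, Ann. Henri Poincar\'e 20 (2019); theorem numbers refer to arXiv:1804.07697.
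\bibitem[Lew11]{Lew} M.~Lewin, \emph{Geometric methods for nonlinear many-body quantum systems}, J. Funct. Anal. 260 (2011).
\bibitem[LM62]{LM} E.~H.~Lieb and D.~Mattis, \emph{Ordering energy levels of interacting spin systems}, J. Math. Phys. 3 (1962).
\bibitem[LS73]{LS} J.~M.~Luttinger and H.~K.~Sy, \emph{Bose--Einstein condensation in a one-dimensional model with random impurities}, Phys. Rev. A 7 (1973).
\bibitem[LSY04]{LSY} E.~H.~Lieb, R.~Seiringer and J.~Yngvason, \emph{One-dimensional behavior of dilute, trapped Bose gases}, Commun. Math. Phys. 244 (2004).
\bibitem[PS91]{PS} L.~Pitaevskii and S.~Stringari, \emph{Uncertainty principle, quantum fluctuations, and broken symmetries}, J. Low Temp. Phys. 85 (1991).
\bibitem[SYZ12]{SYZ} R.~Seiringer, J.~Yngvason and V.~A.~Zagrebnov, \emph{Disordered Bose--Einstein condensates with interaction in one dimension}, J. Stat. Mech. (2012), P11007.
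\end{thebibliography}}

\end{document}
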